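\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Sharp threshold and front positions]{Sharp threshold and precise front positions for the Fisher-KPP equation with advection and free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_t=u_{xx}-\beta u_x+f(u)$ between two Stefan free boundaries $g(t)<h(t)$, for a $C^1$ Fisher-KPP nonlinearity and for all medium-sized advections $c_0\le\beta<\beta^*$, where $c_0=2\sqrt{f'(0)}$.
(1) For $\beta=c_0$ we prove, with no further assumption on $f$, that the threshold between vanishing and virtual spreading is sharp. This answers a question of Gu, Lou and Zhou. We also find the limiting shape of the threshold solution.
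(2) Under an integral condition on $f$, this solution satisfies $h(t)-g(t)=(6\pi^2t/c_0)^{1/3}-\frac1{2c_0}+o(1)$.
(3) For $\beta=c_0$, the same condition is necessary and sufficient for the back of a virtual spreading solution to lie at $(6\pi^2t/c_0)^{1/3}+\mathrm{const}+o(1)$.
(4) For $c_0<\beta<\beta^*$, a weaker integral condition is necessary and sufficient for this back, and for the front of the transition solution, to lie at $(\beta-c_0)t+\frac3{c_0}\ln t+\mathrm{const}+o(1)$.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the free boundary problem
\begin{equation}\label{p}
\left\{
\begin{array}{ll}
u_t=u_{xx}-\beta u_x+f(u), & g(t)<x<h(t),\ t>0,\\
u(t,g(t))=0,\ \ g'(t)=-\mu u_x(t,g(t)), & t>0,\\
u(t,h(t))=0,\ \ h'(t)=-\mu u_x(t,h(t)), & t>0,\\
-g(0)=h(0)=h_0,\ \ u(0,x)=u_0(x), & |x|\le h_0.
\end{array}\right.\tag{$P$}
\end{equation}
Here $\beta,\mu,h_0>0$, and our standing assumption on $f\in C^1([0,\infty))$ is
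\begin{equation}\label{f}
\left\{\begin{array}{l}
f(0)=f(1)=0,\quad (1-s)f(s)>0\ \text{ for } 0<s\ne1,\\
f'(0)>0>f'(1),\quad f(s)\le f'(0)s\ \text{ for } s\ge0.
\end{array}\right.\tag{$F$}
\end{equation}
One may think of $u$ as the density of a population carried by a stream, and of $(g(t),h(t))$ as its range.

Without advection, every solution either spreads or vanishes, by the work of Du and Lin \cite{DuLin} and Du and Lou \cite{DuLou}. Gu, Lin and Lou \cite{GLL} obtained the same dichotomy for small $\beta$. Gu, Lou and Zhou \cite{GLZ} then treated all $\beta>0$ and found two critical values, $c_0:=2\sqrt{f'(0)}$ and $\beta^*=\beta^*(f,\mu)>c_0$. The dichotomy holds below $c_0$, and every solution vanishes when $\beta\ge\beta^*$. In between, large solutions survive while being washed downstream, which is called {\it virtual spreading}. Their increasing part, the {\it back}, approaches the minimal wave $Q$:
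\begin{equation}\label{Q}
Q''-c_0Q'+f(Q)=0,\ \ Q'>0\ \text{ in }\R,\qquad Q(-\infty)=0,\ \ Q(0)=\tfrac12,\ \ Q(\infty)=1.
\end{equation}
For $c_0<\beta<\beta^*$, vanishing and virtual spreading are separated by a sharp threshold. At the threshold the solution approaches the tadpole-like wave $V^*$:
\begin{equation}\label{V}
\left\{\begin{array}{l}
(V^*)''-c_0(V^*)'+f(V^*)=0,\quad V^*>0\ \text{ in }(-\infty,0),\\
V^*(-\infty)=V^*(0)=0,\quad -\mu(V^*)'(0)=\beta-c_0.
\end{array}\right.
\end{equation}

Two things are missing from this picture. First, for $\beta=c_0$ the intermediate solutions tend to zero although $h(t)\to\infty$, which is called {\it virtual vanishing}. Their shape and speed were not determined in \cite{GLZ}, and it was left open there whether they form a sharp threshold. Second, the positions of $Q$ and $V^*$ were found only up to $o(t)$, with a logarithmic lower bound. Later Zhao and Wang \cite{ZW} studied a variant with one fixed boundary, and Sun, Lou and Zhou \cite{SLZ} studied time-periodic coefficients, again with an interval of transition parameters. As far as we know, both questions have remained open. Our purpose is to answer them.

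Much more is known when there are no free boundaries. For the Cauchy problem the logarithmic shift is due to Bramson \cite{Br}, with PDE proofs in \cite{HNRR,NRR}. It can change when $f$ is only $C^1$, as shown by Bouin, Henderson and Ryzhik \cite{BH,BHR}. The scale $t^{1/3}$ goes back to Kesten \cite{K}, who studied critical branching Brownian motion with a fixed absorbing wall; see also \cite{DS,BBS}. For that model, with an offspring law of finite variance, Maillard and Schweinsberg \cite{MS} located the front up to $o(1)$ by probabilistic methods. Their result is the fixed-wall counterpart of the convergent case of Theorem \ref{thm:back} below, and already contains the corresponding constant.

The following informal picture explains the two scales. In the frame $y=x-(\beta-c_0)t$, the function $v=e^{-c_0y/2}u$ solves the heat equation with a sink near the position $m(t)$ of the wave. For $Q$ and $V^*$, the strength of the sink is proportional to $e^{-c_0m/2}$.
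{\it Case 1: $\beta>c_0$.} The left boundary recedes linearly in this frame. The sink therefore drains a half-line, its strength is of order $t^{-3/2}$, and $m\approx\frac3{c_0}\ln t$.
{\it Case 2: $\beta=c_0$.} The left boundary stops, and $v$ decays at the rate $\pi^2/m^2$. Thus $\frac{c_0}2m'\approx\pi^2/m^2$, and the back moves like $t^{1/3}$, faster than the heuristic discussion in \cite[Section 1]{GLZ} suggests. A virtual vanishing solution obeys the same law to leading order, but its amplitude is proportional to $h'(t)$, and this changes the next term.

Section 2 states the results and Section 3 collects the tools. Section 4 proves that the threshold is sharp. Section 5 locates the fronts and the backs.

\section{Main Results}
Initial data are taken from
$$
\mathscr X(h_0):=\{\phi\in C^2([-h_0,h_0])\mid \phi(\pm h_0)=0,\ \phi\ge0,\ \phi\not\equiv0\}.
$$
The solution of \eqref{p} is global and bounded, and $g'<0<h'$ for $t>0$ (see \cite{GLZ}). We extend $u$ by zero outside $[g(t),h(t)]$, and write $g_\infty,h_\infty$ for the limits of $g,h$. The terminology of \cite{GLZ} is as follows.
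\begin{itemize}
\item {\it vanishing}: $h_\infty-g_\infty<\infty$ and $u\to0$ uniformly;
\item {\it virtual vanishing}: $g_\infty>-\infty$, $h_\infty=\infty$ and $u\to0$ uniformly;
\item {\it virtual spreading}: $g_\infty>-\infty$, $h_\infty=\infty$, and, locally uniformly, $u(t,\cdot)\to0$ while $u(t,\cdot+ct)\to1$ for some $c>0$.
\end{itemize}
We start from \cite[Theorems 2.2, 2.3, 2.5, 5.4, Lemma 4.13 and Remark 3.13]{GLZ}, which we summarize in one statement.

\begin{thmA}[\cite{GLZ}]
Let $c_0\le\beta<\beta^*$ and $u_0=\sigma\phi$, with $\phi\in\mathscr X(h_0)$ and $0<\sigma<\infty$. Then $g_\infty>-\infty$, and there are $0<\sigma_*\le\sigma^*\le\infty$ such that vanishing happens for $\sigma<\sigma_*$. The other cases are these.
\begin{itemize}
\item[(S)] If $\sigma>\sigma^*$, virtual spreading happens and $h'(t)\to c^*$ for some $c^*>\beta-c_0$. There is a continuous $\theta(t)=o(t)$ such that $u(t,(\beta-c_0)t+\theta(t)+z)\to Q(z)$, uniformly for $z$ bounded above.
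\item[(T)] If $\beta>c_0$, then $\sigma_*=\sigma^*$. For $\sigma=\sigma^*$ one has $h'(t)\to\beta-c_0$ and $u(t,h(t)+z)\to V^*(z)$ uniformly for $z\le0$. We put $\varrho(t):=h(t)-(\beta-c_0)t$.
\item[(V)] If $\beta=c_0$ and $\sigma_*\le\sigma\le\sigma^*$, virtual vanishing happens and $h'(t)\to0$.
\end{itemize}
Both $\theta(t)$ and $\varrho(t)$ are at least $\frac3{c_0}\ln t-C$ for large $t$.
\end{thmA}

The thresholds are finite if $\phi$ is positive on a long enough interval \cite[Lemma 4.11]{GLZ}, so all three cases occur. Note that $(\beta-c_0)t+\theta(t)$ is, up to $o(1)$, the leftmost point where $u=\frac12$. Our first result needs only \eqref{f}.

\begin{thm}[the case $\beta=c_0$: sharp threshold]\label{thm:sharp}
Assume $\beta=c_0$.
\begin{itemize}
\item[(i)] Two distinct ordered initial data in $\mathscr X(h_0)$ cannot both lead to virtual vanishing. In particular, $\sigma_*=\sigma^*$.
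\item[(ii)] If virtual vanishing happens, then $h$ is concave for large $t$, and
$$
\lim_{t\to\infty}\ \sup_{z\le0}\Big|\frac{u(t,h(t)+z)}{h'(t)}-\frac{|z|}{\mu}e^{c_0z/2}\Big|=0.
$$
\end{itemize}
\end{thm}

The positions do depend on the behavior of $f$ near $0$. Set $k(0):=0$ and
$$
k(s):=f'(0)-\frac{f(s)}s\ge0,\qquad J_n:=\int_0^1k(s)\,|\ln s|^n\,\frac{ds}s\quad(n=1,2).
$$
Clearly $J_2<\infty$ implies $J_1<\infty$. Both are finite when $f'$ is H\"older continuous at $0$, for example when $f(s)=s(1-s)$.

\begin{thm}[the case $\beta=c_0$: virtual vanishing]\label{thm:vv}
Assume $\beta=c_0$ and virtual vanishing happens. If $J_2<\infty$, then as $t\to\infty$,
\begin{equation}\label{vv}
h(t)-g(t)=\Big(\frac{6\pi^2t}{c_0}\Big)^{1/3}-\frac1{2c_0}+o(1),
\end{equation}
and $h'(t)\sim\frac13(6\pi^2/c_0)^{1/3}t^{-2/3}$. If $\liminf_{s\to0}k(s)|\ln s|^3>0$, then \eqref{vv} is false.
\end{thm}

The right side of \eqref{vv} is independent of $\mu$ and $u_0$, and depends on $f$ only through $f'(0)$. By Theorem \ref{thm:sharp}, $\max u(t,\cdot)\sim 2h'(t)/(e\mu c_0)$, so the solution decays like $t^{-2/3}$ when $J_2<\infty$.

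\begin{thm}[the case $\beta=c_0$: virtual spreading]\label{thm:back}
Assume $\beta=c_0$ and virtual spreading happens. Then
$$
\lim_{t\to\infty}\Big[\theta(t)-\Big(\frac{6\pi^2t}{c_0}\Big)^{1/3}\Big]=
\begin{cases}g_\infty+\frac3{2c_0}-B&\text{if }J_2<\infty,\\ +\infty&\text{if }J_2=\infty,\end{cases}
$$
where $B$ is the barycenter of the measure $e^{-c_0z/2}k(Q)Q\,dz$ on $\R$.
\end{thm}

\begin{thm}[the case $c_0<\beta<\beta^*$]\label{thm:log}
Assume $c_0<\beta<\beta^*$. Let $m=\theta$ in case {\rm(S)} and $m=\varrho$ in case {\rm(T)}. Then
$$
\lim_{t\to\infty}\Big[m(t)-\frac3{c_0}\ln t\Big]
$$
exists in $(-\infty,+\infty]$. It is finite if and only if $J_1<\infty$.
\end{thm}

If $k(s)$ is comparable to $|\ln s|^{-p}$ near $0$, the expansions for $\beta=c_0$ hold exactly when $p>3$, and those for $\beta>c_0$ exactly when $p>2$. The latter agrees with the Cauchy problem \cite{BH,BHR}, and $J_1<\infty$ is the analogue of A\"\i d\'ekon's moment condition \cite{Ai} for branching random walks. We do not determine the growth rates when the integrals diverge, nor do we claim that $J_2<\infty$ is necessary for \eqref{vv} for every $f$.

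\section{Preliminaries}
\subsection{Normalization and the comparison principle}
Using $\frac{c_0}2x$ and $\frac{c_0^2}4t$ as new variables leaves $\mu$ unchanged, so from now on
$$
f'(0)=1,\qquad c_0=2,\qquad \gamma:=\beta-2\ge0.
$$
When studying a single solution we restart it at time $1$, which does not affect the assertions. Then, for all $t\ge0$, $u$ is positive in $(g,h)$, $u_x$ is continuous up to the boundary, and $g'<0<h'$. Put
$$
U(t,y):=u(t,y+\gamma t),\qquad G(t):=g(t)-\gamma t,\qquad H(t):=h(t)-\gamma t,
$$
so that $U_t=U_{yy}-2U_y+f(U)$ for $G<y<H$. The letter $C$ denotes positive constants independent of $t$.

By the comparison principle \cite[Section 3.1]{GLZ}, ordered initial data and ordered nonlinearities give ordered solutions with nested supports. The same holds when the smaller one is a lower solution, whose support expands no faster than the Stefan condition prescribes.

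\subsection{Phase plane analysis}
Fix $s_0\in(0,1)$ with $k\le\frac14$ on $[0,s_0]$. For $0<s_1\le s_0$, let $\Psi=\Psi(z;c,s_1,p)$ solve
$$
\Psi''-c\Psi'+f(\Psi)=0\quad(z\le0),\qquad\Psi(0)=s_1,\quad\Psi'(0)=ps_1.
$$
We use only the parameters $(c,p)=(\frac52,\frac12)$, or $c=2$ and $\frac15\le p<1$.

\begin{lem}\label{lem:ode}
{\rm(i)} $\Psi$ is positive on $(-\infty,0]$. The ratio $\Psi'/\Psi$ lies in $[\frac14,\frac12]$ if $c=\frac52$, and in $[\frac15,1)$ if $c=2$. Thus $\Pi:=\Psi'\circ\Psi^{-1}$ is defined on $(0,s_1]$.

{\rm(ii)} If $\Psi_i=\Psi(\cdot;2,s_1,p_i)$ and $p_1<p_2$, then on $(0,s_1]$,
$$
\Pi_1<\Pi_2,\qquad|\Psi_1^{-1}-\Psi_2^{-1}|\le25\,\frac{p_2-p_1}{1-p_2}.
$$

{\rm(iii)} Let $c=2$ and $\varphi:=e^{-z}\Psi$. If $J_1<\infty$, then $\varphi\le Cs_1(1+|z|)$ with $C$ independent of $s_1$ and $p$. For $n=1,2$, the integral $\int_{-\infty}^0(1+|z|)^{n-1}\varphi''dz$ is finite if and only if $J_n$ is.
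\end{lem}
\begin{proof}
(i) The ratio $\kappa=\Psi'/\Psi$ solves $-\kappa'=\kappa^2-c\kappa+1-k(\Psi)$. Since $0\le k\le\frac14$, the stated intervals are invariant as $z$ decreases.

(ii) For $c=2$ we have $\varphi''=k(\Psi)\varphi\ge0$, and so
\begin{equation}\label{philow}
\varphi(z)\ge s_1\big(1+(1-p)|z|\big).
\end{equation}
Each $\Pi_i$ solves $\Pi'=2-f/\Pi$. Hence $E:=\Pi_2-\Pi_1$ is positive and
$$
\big(\ln(E\Pi_2)\big)'=\frac f{\Pi_1\Pi_2}+\frac2{\Pi_2}-\frac f{\Pi_2^2}\ge\frac2{\Pi_2}.
$$
Integrating from $s=\Psi_2(z)$ to $s_1$ gives $(E\Pi_2)(s)\le(p_2-p_1)s_1^2e^{2z}$. Since $\Pi_i(s)\ge s/5$,
$$
|\Psi_1^{-1}-\Psi_2^{-1}|\le\int_0^{s_1}\frac{E\,ds}{\Pi_1\Pi_2}\le25(p_2-p_1)\int_{-\infty}^0\frac{s_1^2\,dz}{\varphi_2^2},
$$
and \eqref{philow} gives the bound.

(iii) By (i) and the substitution $s=\Psi(z)$, the integrals
$$
\int_{-\infty}^0k(\Psi)(1+|z|)^ndz\quad\text{and}\quad\int_0^{s_1}k(s)\Big(1+\ln\frac{s_1}s\Big)^n\frac{ds}s
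$$
are comparable, with absolute constants. Integrating $\varphi''=k(\Psi)\varphi$ twice yields $\varphi(z)/(1+|z|)\le s_1+\int_z^0k(\Psi)\varphi$. Gronwall's inequality gives the first claim. The second follows from the first and \eqref{philow}.
\end{proof}

\subsection{Traveling waves}
Let $P$ be $Q$ or $V^*$. The function $\Phi=e^{-z}P$ is positive and convex, and it tends to $0$ at the right end of its domain. Hence $\omega:=-\Phi'/\Phi>0$. Since $-\omega'=k(P)-\omega^2$ and $k(P)\to0$ at $-\infty$, we get
\begin{equation}\label{Pslope}
P'/P<1,\qquad P'(z)/P(z)\to1\quad\text{as }z\to-\infty.
\end{equation}

For $\beta=2$ and small $\delta>0$, \cite[Lemma 3.7]{GLZ} provides a function $W_\delta$ with $0<W_\delta<1$ in an interval $(-L_\delta,0)$ and
$$
W_\delta''-(2-\delta)W_\delta'+f(W_\delta)=0,\qquad W_\delta(-L_\delta)=W_\delta(0)=0,\qquad-\mu W_\delta'(0)=\delta.
$$
Every translate of $W_\delta(x-\delta t)$ is a lower solution of \eqref{p}. The energy $\frac12(W_\delta')^2+\int_0^{W_\delta}f$ is nondecreasing in $z$, hence at most $\delta^2/(2\mu^2)$. This and Sturm's comparison theorem give
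\begin{equation}\label{Wsmall}
\lim_{\delta\to0}\|W_\delta\|_{C^1([-L_\delta,0])}=0,\qquad L_\delta\ge\pi.
\end{equation}

\subsection{Zero number arguments}
The {\it sign word} of a continuous function along an arc is the sequence of its signs, with zeros omitted and repetitions merged. We use Sturm's principle in the following classical form (cf. \cite{Ma}).

\begin{lem}\label{lem:sturm}
Let $\xi_1,\xi_2\in C([t_0,t_1])$, with $\xi_1<\xi_2$ for $t>t_0$. Let $w$ be continuous for $\xi_1(t)\le x\le\xi_2(t)$ and solve $w_t=w_{xx}-2w_x+q(t,x)w$ off the parabolic boundary, with $q$ bounded. Then the sign word of $w(t_1,\cdot)$ is a subsequence of the sign word of $w$ on the parabolic boundary, read down the left side, along the bottom and up the right side.
\end{lem}

Indeed, by the maximum principle each point where $w\ne0$ is joined to the parabolic boundary by a path on which $w$ keeps its sign, and paths of opposite signs cannot cross.

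The next lemma is a version of the steepness comparison used in \cite[Section 5.2]{GLZ}.

\begin{lem}\label{lem:steep}
Let $\Psi$ be as in Lemma \ref{lem:ode}. On a time interval starting at $T$, let $\rho(t)\in(G(t),H(t))$ be continuous, with $U\le\Psi(0)$ for $G<y\le\rho$. On this set define
$$
\zeta(t,y):=y+(c-2)t-\Psi^{-1}(U(t,y)),\qquad\text{so that}\quad\zeta_y=1-U_y/\Pi(U).
$$

{\rm(i)} Suppose $\zeta_y(t,\rho(t))<0$ for all $t$, and let $X\in\R$. If $\max\{\zeta(t,\cdot),X\}$ is nonincreasing for $t=T$, it is so for all later $t$. If the interval is $[T,\infty)$ and $\rho(t)\to\infty$, then $\zeta(t,\cdot)$ is nonincreasing for large $t$, whatever $\zeta(T,\cdot)$ is.

{\rm(ii)} If $\zeta_y(t,\rho(t))>0$ for all $t$, then $\min\zeta(t,\cdot)$ is nondecreasing in $t$.
\end{lem}
\begin{proof}
Substituting $U=\Psi(y+(c-2)t-\zeta)$ in the equation shows that $\zeta_t=\zeta_{yy}$ wherever $\zeta_y=0$. On a compact time interval there is $\ep>0$ with $\zeta_y<0$ for $G<y\le G+\ep$, because $U_y(t,G)>0$ and $\Pi(U)\le U$. In (ii) the minimum is therefore interior, and $\zeta_t\ge0$ there. This proves (ii).

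If the first claim in (i) fails, then on some compact time interval and for some $\eta>0$ the function
$$
F=\zeta(t,y_2)-\max\{\zeta(t,y_1),X\}-\eta(t-T),\qquad G<y_1\le y_2\le\rho,
$$
has a positive supremum. We may restrict to $y_1\ge G+\ep$, so it is attained, with $t>T$ and $y_1<y_2$. We may also take $y_1$ to minimize $\zeta(t,\cdot)$ on $(G,y_2]$. The point $y_2$ maximizes $\zeta(t,\cdot)$ on $[y_1,\rho]$, so $y_2<\rho$. Hence $\zeta_t(t,y_2)\le0\le\zeta_t(t,y_1)$, and $F$ is larger at slightly earlier times, a contradiction.

For large $X$ the hypothesis at $t=T$ holds automatically. If $\rho\to\infty$, then eventually $\zeta(t,\rho)\ge\rho>X$, and the second claim follows.
\end{proof}

\section{Sharp threshold for the critical advection}
In the first two subsections we consider a solution in case (V). The third gives an estimate for all three cases, and the last proves Theorem \ref{thm:sharp}.

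\subsection{Concavity of the free boundary}
\begin{lem}\label{lem:concave}
In case {\rm(V)}, $h'(t)$ is nonincreasing for large $t$.
\end{lem}
\begin{proof}
Suppose not. Then there are arbitrarily large $t_1<t_2<t_3\le t_1+1$ such that $h(t_2)$ lies strictly below the chord of $h$ over $[t_1,t_3]$. The slope $\delta>0$ of the chord is as small as we like, since $h'\to0$. Lower the chord slightly to a line $r(t)=\delta t+b$ such that
$$
h>r\ \text{ at }t_1,t_3,\qquad h<r\ \text{ at }t_2,\qquad|h-r|\le2\delta\ \text{ on }[t_1,t_3].
$$
By Sard's theorem we may assume that $h(0)\ne r(0)$ and that the zeros of $h-r$ in $[0,t_3]$ are simple. We call these finitely many zeros {\it crossings}. Put $l:=r-L_\delta$ and
$$
w(t,x):=u(t,x)-W_\delta(x-r(t)),\qquad x\in I(t):=[g(t),h(t)]\cap[l(t),r(t)].
$$
By \eqref{Wsmall}, $I(t)$ has positive length on $[t_1,t_3]$. Let $t_0\in[0,t_1)$ be minimal such that this holds on $(t_0,t_3]$. There $w$ solves an equation as in Lemma \ref{lem:sturm}. It has the sign of $l-g$ at the left end of $I(t)$ and the sign of $h-r$ at the right end. Place a $+$ in front of the sign word of $w(t,\cdot)$, and let $n(t)$ count the sign changes in the result.

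\smallskip
{\it Step 1. $n$ is nonincreasing between crossings.} The sign on the right side is constant. Since $l-g$ is increasing, the left side read downward gives $+$, $-$ or $+-$. So the left side adds no sign change to those made by the initial $+$ and the bottom. The claim follows from Lemma \ref{lem:sturm}.

\smallskip
{\it Step 2. $n(t)\le3$ for $t$ slightly larger than $t_0$.} If $I(t_0)$ is a point, both sides have constant signs near $t_0$, and Lemma \ref{lem:sturm} gives $n\le2$. Otherwise $t_0=0$. The function $u(0,\cdot)$ is positive inside its support and has nonzero slopes at the ends. By \eqref{Wsmall}, the set $\{w(0,\cdot)>0\}$ is therefore an interval when $\delta$ is small, whatever $b$ is. Thus $n(0)\le3$.

\smallskip
{\it Step 3. $n$ drops at each crossing $\tau>t_0$.} By the Stefan condition,
$$
\mu w_x(\tau,r(\tau))=\delta-h'(\tau)\ne0.
$$
Choose $x_*<r(\tau)$ close to $r(\tau)$. For $t$ near $\tau$, $w(t,\cdot)$ is strictly monotone to the right of $x_*$, and $w(t,x_*)$ has the sign of $h'(\tau)-\delta$. Hence there is one sign change to the right of $x_*$ just before $\tau$, and none just after. To the left of $x_*$ the count does not increase, as in Step 1.

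\smallskip
Since $h(t_1)>r(t_1)$, the number $n(t_1)$ is even, so $n(t_1)\le2$. There are at least two crossings in $(t_1,t_3)$, so $n(t_3)=0$. This means that $g\le l<r<h$ and $u\ge W_\delta(\cdot-r)$ at time $t_3$. By comparison, $\max u(t,\cdot)\ge\max W_\delta$ for all $t\ge t_3$, which contradicts $u\to0$.
\end{proof}

\subsection{Locally uniform convergence of the front}
\begin{lem}\label{lem:shape}
In case {\rm(V)}, $u(t,h(t)+z)/h'(t)\to\mu^{-1}|z|e^z$ in $C^1_{\rm loc}((-\infty,0])$.
\end{lem}
\begin{proof}
The function $\hat u(t,z):=u(t,h(t)+z)$ vanishes at $z=0$ and solves
$$
\hat u_t=\hat u_{zz}-(2-h')\hat u_z+(1-k(\hat u))\hat u,\qquad g-h<z<0,
$$
where $h'\to0$ and $k(\hat u)\to0$ uniformly.

{\it Step 1. Compactness.} Let $b(t):=\hat u(t,-1)$, and let $F(t)$ be the maximum of $\hat u$ on $[t-1,t]\times[-1,0]$. The boundary gradient estimate and the interior Harnack inequality give $C_1\ge1$ such that, for each $\ep\in(0,1)$ and large $t$, we have $b(t)\le C_1b(t+1)$ and
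\begin{align*}
\hat u&\le C_1|z|\max\{F(t),F(t-1)\}&&\text{on }[t-1,t]\times[-\tfrac12,0],\\
\hat u&\le C_\ep\, b(t+1)&&\text{on }[t-1,t]\times[-\ep^{-1},-\ep].
\end{align*}
Taking $\ep=1/(2C_1^2)$ we find
$$
\frac{F(t)}{b(t+1)}\le\max\Big\{C_\ep,\ \frac{F(t-1)}{2b(t)}\Big\},
$$
so $F(t)\le Cb(t+1)$. Harnack's inequality and Hopf's barrier also give $b(t)\le Ch'(t+1)$. By Lemma \ref{lem:concave}, for each integer $j\ge1$ and large $t$,
$$
\hat u\le C_jh'(t+j+2)\le C_jh'(t)\quad\text{on }[t-j,t+j]\times[-j,0].
$$
Let $t_n\to\infty$. By parabolic $L^p$ estimates, a subsequence of $\hat u(t_n+t,z)/h'(t_n)$ converges, with its $z$-derivative, locally uniformly on $\R\times(-\infty,0]$. Write the limit as $e^z\bar v(t,z)$. Then $\bar v\ge0$ solves the heat equation and $\bar v(t,0)=0$. Moreover, $-\bar v_z(t,0)$ is nonincreasing and equals $1/\mu$ at $t=0$.

{\it Step 2. The limit.} The odd extension of $\bar v$ is smooth. Hence $\omega(t,X):=\bar v(t,-|X|)/|X|$ is a smooth solution of the heat equation on $\R\times\R^3$, with $\omega(t,0)=-\bar v_z(t,0)$. It is positive by the strong maximum principle. The Li--Yau inequality \cite{LY} states that a positive solution on $(t_0,\infty)\times\R^3$ satisfies
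$$
\omega_t\ge\frac{|\nabla\omega|^2}\omega-\frac{3\omega}{2(t-t_0)}.
$$
Letting $t_0\to-\infty$ gives $\omega_t\ge|\nabla\omega|^2/\omega\ge0$. But $\omega_t(t,0)\le0$ for all $t$, so $\omega_t\equiv0$ by the strong maximum principle. Thus $\omega\equiv1/\mu$, that is, $\bar v=|z|/\mu$.
\end{proof}

\subsection{Slope of the back}
We now treat the three cases of Theorem A together. Define a position $m$, an amplitude $\alpha$ and a profile $P$ by
$$
\begin{array}{c|ccc}
&m(t)&\alpha(t)&P(z)\\ \hline
\text{(S)}&\theta(t)&1&Q(z)\\
\text{(T)}&\varrho(t)&1&V^*(z)\\
\text{(V)}&h(t)&h'(t)&\mu^{-1}|z|e^z
\end{array}
$$
with $P=0$ for $z>0$ in the last two cases. Then $m\to\infty$. By Theorem A, interior estimates and Lemma \ref{lem:shape},
\begin{equation}\label{conv}
U(t,m(t)+\cdot)/\alpha(t)\to P\quad\text{in }L^\infty_{\rm loc}(\R)\text{ and in }C^1_{\rm loc}((-\infty,0)).
\end{equation}
Property \eqref{Pslope} holds in all cases. Fix $R>2$ such that $P<s_0/2$ and $P'/P>\frac34$ on $(-\infty,1-R]$.

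\begin{lem}\label{lem:slope}
In all three cases, for large $t$,
\begin{align}
&U\le s_0,\quad U_y\ge U/4&&\text{for }G<y\le m-R,\label{slope}\\
&U(t,m+z)\le C\alpha(t)\min\{1,e^{z/4}\}&&\text{for }z\in\R.\label{exp}
\end{align}
\end{lem}
\begin{proof}
The bound $U\le s_0$ follows from the uniform convergence in Theorem A. Take $\Psi=\Psi(\cdot;\frac52,s_0,\frac12)$ and $\rho=m-R$. By \eqref{conv}, $U_y>U/2\ge\Pi(U)$ at $y=\rho$ for large $t$. Lemma \ref{lem:steep} (i) then gives $U_y\ge\Pi(U)\ge U/4$ on $(G,\rho]$ for large $t$. Integrating, and using \eqref{conv} and the boundedness of $U$, we get \eqref{exp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Part (ii) follows from Lemmas \ref{lem:concave}, \ref{lem:shape} and \eqref{exp}.

For (i), suppose that $(u_i,g_i,h_i)$, $i=1,2$, both vanish virtually, and that their initial data are distinct with $u_1(0,\cdot)\le u_2(0,\cdot)$. By the strong maximum principle and the Hopf lemma, $u_1(1,\cdot)<u_2(1,\cdot)$ on $[g_1(1),h_1(1)]$. Hence $u_1(1,\cdot-d_0)\le u_2(1,\cdot)$ for some $d_0>0$, and by comparison
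$$
d(t):=h_2(t)-h_1(t)\ge d_0\quad\text{for }t\ge1.
$$
We claim that
\begin{equation}\label{gap}
\liminf_{t\to\infty}\Big(\frac{h_2'}{h_1'}-1\Big)e^{-d/4}>0.
\end{equation}
It suffices to consider sequences of times along which $d\to d_\infty\in[d_0,\infty]$. For each $r>0$,
$$
u_1(t,h_1-r)\le u_2(t,h_2-d-r).
$$
If $d_\infty<\infty$, Lemma \ref{lem:shape} gives $\liminf h_2'/h_1'\ge e^{d_\infty}r/(r+d_\infty)$, which exceeds $1$ for large $r$. If $d_\infty=\infty$, take $r=1$. Lemma \ref{lem:shape} for $u_1$ and \eqref{exp} for $u_2$ give $h_1'\le Ch_2'e^{-d/4}$. This proves \eqref{gap}.

Consequently $h_1'\le Ce^{-d/4}d'$ for large $t$. Integration shows that $h_1$ is bounded, a contradiction. The equality $\sigma_*=\sigma^*$ now follows from Theorem A. \qed

\section{Asymptotic positions of the front and the back}
\subsection{Upper bound estimates}
\begin{lem}\label{lem:upper}
{\rm(i)} In cases {\rm(S)} and {\rm(T)}, $m(t)-\inf_{s\ge t}m(s)\to0$, and $U(t,m+z)\le CP(z)$ for $z\le-R$ and large $t$.

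{\rm(ii)} If $J_1<\infty$, then in all three cases
\begin{equation}\label{upper}
U(t,m+z)\le C\alpha(t)(1+|z|)e^z\quad\text{for }z\le0\text{ and large }t.
\end{equation}
\end{lem}
\begin{proof}
(i) On $(-\infty,0]$ we have $\Psi_0:=P(\cdot+1-R)=\Psi(\cdot;2,s_1,p)$, with $s_1=P(1-R)$ and some $p\in(\frac34,1)$. For small $\eta>0$ let $\Psi_\pm:=\Psi(\cdot;2,s_1,p\pm\eta)$. Let $\zeta_0,\zeta_\pm$ be the corresponding functions of Lemma \ref{lem:steep}, with $\rho=m-R$. They are defined for large $t$ by Theorem A.

Lemma \ref{lem:ode} (ii) gives $|\zeta_\pm-\zeta_0|\le C\eta$, with $C$ independent of $\eta$. Together with \eqref{conv}, it also gives $(\zeta_-)_y<0<(\zeta_+)_y$ at $y=\rho$ for large $t$. By Lemma \ref{lem:steep}, for large $t$ the function $\zeta_-(t,\cdot)$ is smallest at $\rho$, and $\min\zeta_+(t,\cdot)$ is nondecreasing in $t$. Since $\zeta_0(t,\rho)=m+1-R+o(1)$, there is $T_\eta$ such that
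$$
\big|\min\zeta_+(t,\cdot)-(m(t)+1-R)\big|\le C\eta\quad\text{for }t\ge T_\eta.
$$
Hence $m(s)\ge m(t)-2C\eta$ for $s\ge t\ge T_\eta$, which proves the first claim. For a fixed small $\eta$ we also get $\zeta_0\ge m-R$. This says that $U(t,m+z)\le P(z+1)\le eP(z)$ for $z\le-R$.

(ii) In cases (S) and (T), combine (i) with Lemma \ref{lem:ode} (iii). In case (V), choose $T$ and $\kappa>0$ such that, for $t\ge T$, \eqref{slope} holds, $h'$ is nonincreasing and $U(t,h-R)\ge\kappa h'(t)$. Given a large $t_*$, put $s_1:=\kappa h'(t_*)$ and $\Psi:=\Psi(\cdot;2,s_1,\frac15)$. For $t\in[T,t_*]$, the equation $U(t,\rho(t))=s_1$ defines a continuous $\rho(t)\le h(t)-R$, and $U_y\ge s_1/4>\Pi(s_1)$ at this point.

At time $T$, the slope $U_y$ has a positive lower bound on $[g,h-R]$, whereas $\Pi\le s_1\to0$ as $t_*\to\infty$. So $\zeta(T,\cdot)$ is decreasing if $t_*$ is large. Lemma \ref{lem:steep} (i), applied with every $X$, shows that $\zeta(t_*,\cdot)$ is nonincreasing. Therefore $U(t_*,y)\le\Psi(y-\rho(t_*))$ for $y\le\rho(t_*)$. By \eqref{exp}, $h(t_*)-\rho(t_*)\le C$. Now \eqref{upper} follows from Lemma \ref{lem:ode} (iii) and \eqref{exp}.
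\end{proof}

By (i), after changing $m$ by $o(1)$ in cases (S) and (T), we may and do assume that {\it $m$ is $C^1$ and nondecreasing}. The estimates above remain true after increasing $R$ by $1$.

\subsection{The heat equation with a sink}
Set
$$
v:=e^{-y}U,\qquad M(t):=\int v\,dy,\qquad A(t):=\alpha(t)e^{-m(t)},\qquad\Phi(z):=e^{-z}P(z).
$$
Then $v_t=v_{yy}-k(U)v$ in $(G,H)$, and $A$ is nonincreasing for large $t$. Integration by parts and the Stefan conditions give, for smooth $\psi(t,y)$,
\begin{equation}\label{weak}
\frac d{dt}\int\psi v\,dy=\int(\psi_t+\psi_{yy})v\,dy-\int\psi\,dS_t,
\end{equation}
where $S_t$ is the nonnegative measure
$$
S_t:=k(U)v\,dy+\mu^{-1}h'e^{-H}\delta_H+\mu^{-1}|g'|e^{-G}\delta_G.
$$
If $\psi$ has a corner, one adds $v$ times the jump of $\psi_y$ at the corner.

Let $\nu_t$ be the measure in the variable $z=y-m(t)$ obtained from $S_t/A(t)$ by deleting the atom at $G$. Let $\nu:=\Phi''$ in the sense of distributions. In cases (S), (T) and (V) respectively, $\nu$ equals
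$$
e^{-z}k(Q)Q\,dz,\qquad e^{-z}k(V^*)V^*dz+\mu^{-1}\gamma\,\delta_0,\qquad\mu^{-1}\delta_0.
$$
Put $a:=\nu(\R)\in(0,\infty]$. In cases (S) and (T), Lemma \ref{lem:ode} (iii) shows that
\begin{equation}\label{iff}
a<\infty\iff J_1<\infty,\qquad\int|z|\,d\nu<\infty\iff J_2<\infty.
\end{equation}

\begin{lem}\label{lem:sink}
As $t\to\infty$, $\nu_t\to\nu$ vaguely and $\nu_t(\R)\to a$. If $J_n<\infty$, then
\begin{equation}\label{ui}
\lim_{R'\to\infty}\ \limsup_{t\to\infty}\int_{|z|\ge R'}|z|^{n-1}d\nu_t=0.
\end{equation}
\end{lem}
\begin{proof}
Vague convergence follows from \eqref{conv} and Theorem A. On $z>0$ the density of $\nu_t$ is at most $Ce^{-z}$. In case (S), the atom lies at $z=H-m\to\infty$ and has mass at most $Ce^{-z}$. So only the left tail matters in \eqref{ui}.

For $z\le-R$, \eqref{upper} bounds the density by $Ck(U)|z|$. By \eqref{slope} we may use $s=U(t,m+z)$ as the variable, with $dz\le4\,ds/s$ and $|z|\le R+4|\ln s|$. Hence
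$$
\int_{z\le-R'}|z|^{n-1}d\nu_t\le C\int_0^{s_0e^{(R-R')/4}}k(s)|\ln s|^n\frac{ds}s,
$$
which proves \eqref{ui}. It gives $\nu_t(\R)\to a$ when $J_1<\infty$. If $J_1=\infty$ in case (S) or (T), then $a=\infty$ and vague convergence suffices. In case (V) with $J_1=\infty$ the assertion on the total mass is to be omitted; it is not used below.
\end{proof}

\subsection{Problem with $c_0<\beta<\beta^*$: proof of Theorem \ref{thm:log}}
Here $\gamma>0$. The identity \eqref{laplace} below is of the type introduced by Brunet and Derrida \cite{BD}; see also \cite{BBD}. The Dirichlet heat equation on a half-line is used in the spirit of \cite{HNRR}.

\smallskip
{\it Step 1. Decay of the mass.} By \eqref{Pslope} and Lemma \ref{lem:upper} (i), $U\le Ce^{5(y-m)/6}$. For large $t$ we have $H+1\ge m\ge\frac32\ln t-C$, and so
\begin{equation}\label{right}
v(t,y)\le Ct^{-5/4}e^{-y/6},\qquad\int_{y\ge0}e^{y/8}dS_t\le Ct^{-5/4}.
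\end{equation}
With $y_-=\max\{-y,0\}$, \eqref{weak} gives $\frac d{dt}\int y_-v\,dy=v(t,0)-\int y_-dS_t$. Since $v(t,0)$ is integrable, $\iint y_-\,dS_tdt$ is finite and
$$
D:=\lim_{t\to\infty}\int y_-v\,dy\in[0,\infty)
$$
exists. Taking $\psi=y$ and using \eqref{right}, we find $D=\iint y\,dS_tdt-\int y\,v(0,y)\,dy$.

For $0<r\le\frac19$ the integral $\int e^{ry}v\,dy$ is bounded in $t$. So the choice $\psi=e^{ry-r^2t}$ yields
\begin{equation}\label{laplace}
\int e^{ry}v(0,y)\,dy=\int_0^\infty\!\!\int e^{ry-r^2t}\,dS_t\,dt.
\end{equation}
Letting $r\to0$ and using $M'=-S_t(\R)$, we get $M(t)=\int_t^\infty S_s(\R)\,ds$. Then \eqref{laplace} can be rewritten as
$$
r\int_0^\infty e^{-r^2t}M(t)\,dt=\iint e^{-r^2t}\,\frac{e^{ry}-1}r\,dS_tdt-\int\frac{e^{ry}-1}r\,v(0,y)\,dy.
$$
By dominated convergence the right side tends to $D$ as $r\to0$. Karamata's Tauberian theorem \cite[Section 1.7]{BGT} gives $t^{-1/2}\int_0^tM\to2D/\sqrt\pi$, also when $D=0$. Since $M$ is monotone, $\sqrt{\pi t}\,M(t)\to D$.

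The atom at $G(s)\le-\gamma s$ contributes only $O(1/t)$ to $\int_t^\infty S_s(\R)\,ds$, because $\iint y_-\,dS_sds<\infty$. Therefore
\begin{equation}\label{tail}
\sqrt{\pi t}\int_t^\infty A(s)\nu_s(\R)\,ds\to D.
\end{equation}
If $J_1=\infty$, then $\nu_s(\R)\to\infty$, and so $tA(2t)\le\int_t^\infty A=o(t^{-1/2})$. As $A=e^{-m}$, this means $m(t)-\frac32\ln t\to\infty$.

\smallskip
{\it Step 2. If $J_1<\infty$, then $D>0$.} The function $\Gamma(s,r):=rs^{-3/2}e^{-r^2/(4s)}$ solves the heat equation, and $\int_0^\infty r\Gamma\,dr=2\sqrt\pi$. Fix a smooth $w_0\not\equiv0$ supported in $[1,2]$ with $0\le w_0\le\Gamma(1,\cdot)$, and put $b:=\int rw_0\,dr$. For large $R'$ and $T$, to be chosen in this order, set
$$
y_0:=m(T)-R'\ge0,\qquad r:=y_0-y,\qquad s:=t-T.
$$
Let $w(s,r)$ be the bounded solution of $w_s=w_{rr}-k(U)w$ in $r>0$, with $w(s,0)=0$ and $w(0,\cdot)=w_0$. Then $0\le w\le\Gamma(s+1,r)$.

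Since $m$ is nondecreasing, \eqref{slope} holds for $0<r<y_0-G$. There $U\le\ep:=s_0e^{(R-R')/4}$ and $r\le4|\ln U|$. Also,
$$
\int_0^\infty\sup_{r\le\lambda}r\Gamma(s,r)\,ds\le C\int_0^\infty\min\{s^{-1/2},\lambda^2s^{-3/2}\}\,ds\le C\lambda.
$$
Using $\sigma=U$ in place of $r$ as the variable, we obtain for all $s\ge0$
$$
b-\int rw(s,r)\,dr\le\iint r\,k(U)\,\Gamma(s'+1,r)\,dr\,ds'\le C\int_0^\ep k(\sigma)|\ln\sigma|\frac{d\sigma}\sigma,
$$
with an absolute constant $C$. We fix $R'$ so that the right side is at most $b/2$.

For $r\ge y_0-G(t)$ we have $r\ge\gamma(s+T)$, and hence
$$
\frac{\Gamma(s+1,r)}{\Gamma(s+T,r)}\le\eta_T:=T^{3/2}e^{-\gamma^2(T-1)/4}.
$$
Thus $w-\eta_T\Gamma(s+T,r)$ is a lower solution of the linear equation for $v$. It vanishes at $r=0$ and is nonpositive for $r\ge y_0-G$. Fix $T$ so large that $\gamma T>2$ and $2\sqrt\pi\eta_T\le b/4$, and choose $\kappa>0$ with $v\ge\kappa w_0$ at $t=T$. By comparison $v\ge\kappa(w-\eta_T\Gamma(s+T,r))$ for $r>0$, so
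$$
\int_{y<y_0}(y_0-y)\,v\,dy\ge\kappa b/4\quad\text{for }t\ge T.
$$
Since $M\to0$, the left side tends to $D$. Hence $D>0$.

\smallskip
{\it Step 3. Conclusion.} If $J_1<\infty$, then \eqref{tail} gives $\int_t^\infty A\sim D/(a\sqrt{\pi t})$. As $A$ is monotone, $A\sim Dt^{-3/2}/(2a\sqrt\pi)$. That is,
$$
m(t)-\tfrac32\ln t\to\ln\big(2a\sqrt\pi/D\big).
$$
The proof is complete. \qed

\subsection{Problem with $\beta=c_0$}
Now $\gamma=0$ and $y=x$, and we are in case (S) or (V). In the next three lemmas we assume $J_2<\infty$. Let $B$ be the barycenter of $\nu$, so that $B=0$ in case (V). Set
$$
L(t):=m(t)+B-g(t),\qquad N(t):=\int(x-g(t))\,v\,dx.
$$
Then $L$ increases to $\infty$ and $L=o(t)$. We shall test \eqref{weak} with $L\sin(j\pi(x-g)/L)$. For $j=1$ this is the analogue of the main observable in \cite{BBS,MS}.

Comparison with the Dirichlet heat equation on $(g_\infty,\infty)$ gives $v\le C/t$. A second comparison, on $[t/2,t]\times(g(t),\infty)$ with constant initial value, gives
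\begin{equation}\label{gprime}
|g'(t)|\le Ct^{-3/2},\qquad\text{and so}\quad|g'|L\to0.
\end{equation}
By \eqref{exp} and \eqref{upper},
\begin{equation}\label{vbound}
v(t,m+z)\le CA(1+|z|)\ \ (z\le0),\qquad v(t,m+z)\le CAe^{-z}\ \ (z\in\R).
\end{equation}
Thus $M\le CAL^2$, and \eqref{weak} and Lemma \ref{lem:sink} yield
\begin{equation}\label{Nprime}
N'=|g'|M-A\int(L+z-B)\,d\nu_t=-(a+o(1))AL.
\end{equation}
By \eqref{conv} and \eqref{vbound}, $C^{-1}AL\le N\le CAL^3$. In case (V), integrating \eqref{Nprime} over $(t,\infty)$ gives the more precise relation
\begin{equation}\label{NV}
N\sim\mu^{-1}Le^{-h}.
\end{equation}
In both cases, therefore,
\begin{equation}\label{logN}
\ln N=-L+O(\ln L).
\end{equation}

\begin{lem}\label{lem:slow}
For $\tau\in\R$ put $t_\tau:=t+\tau L(t)^2$. As $t\to\infty$, we have $t_\tau\to\infty$ and $L(t_\tau)/L(t)\to1$. Moreover, there is $C$ such that
\begin{equation}\label{backward}
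\limsup_{t\to\infty}N(t_\tau)/N(t)\le Ce^{-\pi^2\tau}\quad\text{for all }\tau<0.
\end{equation}
\end{lem}
\begin{proof}
For a large constant $R'$ let $\ell:=m-R'-g$ and $\vartheta:=\pi(x-g)/\ell$. Let $\psi:=\ell\sin\vartheta$ for $0\le\vartheta\le\pi$ and $\psi:=0$ elsewhere, and put $Y:=\int\psi v\,dx$. Then $0<Y\le\pi N$. On the support of $\psi$ we have $\psi\le\pi|x-m|$ and
$$
\psi_t=m'(\sin\vartheta-\vartheta\cos\vartheta)+|g'|\big(\sin\vartheta+(\pi-\vartheta)\cos\vartheta\big)\ge0.
$$
Hence
$$
Y'\ge-\frac{\pi^2}{\ell^2}Y+\pi v(t,m-R')-\pi A\int|z|\,d\nu_t.
$$
The last integral is bounded, while $v(t,m-R')/A\to\Phi(-R')$ and $\Phi(-\infty)=\infty$. So we can fix $R'$ such that $Y'\ge-\pi^2\ell^{-2}Y$ for large $t$.

Next we show that $N\le CY$. Splitting the integral $N$ at $x-g=(1-\ep)\ell$ and using \eqref{vbound}, we find
$$
N\le C_\ep Y+C\ep^2AL^3\quad\text{for large }t,
$$
with $C$ independent of $\ep$. Fix a small $\ep$. At large times when $N\ge2C_\ep Y$, \eqref{Nprime} gives
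$$
-\frac{N'}N\ge\frac a{4C\ep^2L^2}>\frac{\pi^2}{\ell^2},
$$
so $N/Y$ is decreasing at such times. Thus $N/Y$ is bounded. It follows that
\begin{equation}\label{decay}
N(t)\le CN(s)\exp\Big(\pi^2\int_t^s\ell^{-2}\Big)\quad\text{for }s\ge t\gg1.
\end{equation}
Together with \eqref{logN}, this gives
$$
L(s)-L(t)\le C(s-t)/L(t)^2+C\ln L(s).
$$
So for each $\eta>0$, a large value $L$ needs a time at least $\eta L^3/(2C)$ to grow to $(1+\eta)L$. This proves the first two assertions, and \eqref{backward} follows from \eqref{decay}.
\end{proof}

Now introduce $\xi:=(x-g)/L$ and
$$
w(t,\xi):=\frac{L^2}N\,v(t,g+L\xi),\qquad Z_j(t):=\int L\sin(j\pi\xi)\,v\,dx=N\int w\sin(j\pi\xi)\,d\xi.
$$
Note that $\int\xi w\,d\xi=1$ and $|Z_j|\le j\pi N$.

\begin{lem}\label{lem:mode}
As $t\to\infty$, we have $Z_1\sim\frac\pi2N$, $\pi^2N\sim aAL^3$, and
\begin{equation}\label{Z1}
\frac{Z_1'}{Z_1}=-\frac{\pi^2}{L^2}+\Big(\frac32+o(1)\Big)\frac{L'}L+O\Big(\frac{|g'|}L\Big)+o(L^{-3}).
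\end{equation}
\end{lem}
\begin{proof}
Integrate \eqref{Nprime} over $[t_{-1},t]$. By the monotonicity of $A$ and Lemma \ref{lem:slow},
$$
A(t)L(t)^3\le CN(t_{-1})\le CN(t).
$$
By \eqref{vbound}, $w$ is therefore bounded and $\int_1^\infty\xi w\,d\xi\to0$. Since $B$ is the barycenter of $\nu$, Lemma \ref{lem:sink} gives
$$
\int L\sin(j\pi\xi)\,dS_t=(-1)^jA\int L\sin\frac{j\pi(z-B)}L\,d\nu_t=o(A)=o(NL^{-3}).
$$
Thus \eqref{weak} becomes
\begin{equation}\label{Zj}
\begin{split}
Z_j'={}&-\frac{j^2\pi^2}{L^2}Z_j+\frac{L'}LN\int w\,\big(\sin(j\pi\xi)-j\pi\xi\cos(j\pi\xi)\big)\,d\xi\\
&+O(N|g'|/L)+o(NL^{-3}).
\end{split}
\end{equation}
Fix $\tau$. Between $t$ and $t_\tau$ we have $N\le C_\tau N(t)$, and the integrals of $L'/L$, $|g'|/L$ and $L^{-3}$ over this interval tend to $0$. Hence
\begin{equation}\label{semi}
Z_j(t)=e^{j^2\pi^2\tau}Z_j(t_\tau)+o(N(t)).
\end{equation}
By \eqref{backward}, $\limsup|Z_j|/N\le Cje^{(j^2-1)\pi^2\tau}$ for every $\tau<0$. So $Z_j/N\to0$ for $j\ge2$. Every weak limit of $w(t,\cdot)$ in $L^2(0,1)$ is then a multiple of $\sin(\pi\xi)$, and the normalization forces
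$$
w(t,\cdot)\rightharpoonup\pi\sin(\pi\xi).
$$
Consequently $Z_1/N\to\pi/2$, and for $j=1$ the integral in \eqref{Zj} tends to $3\pi/4$. This proves \eqref{Z1}.

Finally, \eqref{semi} with $j=1$ gives $N(t_\tau)/N(t)\to e^{-\pi^2\tau}$. For $\tau>0$, \eqref{Nprime} and the monotonicity of $A$ give
\begin{align*}
N(t)-N(t_\tau)&\le(a+o(1))\,\tau A(t)L(t)^3,\\
N(t_{-\tau})-N(t)&\ge(a+o(1))\,\tau A(t)L(t)^3.
\end{align*}
Divide by $\tau N(t)$, and let $t\to\infty$ and then $\tau\to0$. We obtain $aAL^3/N\to\pi^2$.
\end{proof}

\begin{lem}\label{lem:final}
Let $p=3$ in case {\rm(S)} and $p=1$ in case {\rm(V)}. Then
$$
L(t)=(3\pi^2t)^{1/3}+\frac p2-\frac34+o(1).
$$
\end{lem}
\begin{proof}
Recall that $L-m$ converges. By Lemma \ref{lem:mode}, together with $A=e^{-m}$ in case (S) and \eqref{NV} in case (V), there is $C_*\in\R$ such that
$$
\ln Z_1=-L+p\ln L+C_*+o(1).
$$
For large $t$ define $\Lambda(t)>p$ by $\ln Z_1=-\Lambda+p\ln\Lambda+C_*$. Then $\Lambda$ is $C^1$ and $\Lambda=L+o(1)$. Multiplying \eqref{Z1} by $-\Lambda^2=-L^2+o(L)$ gives
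$$
(\Lambda^2-p\Lambda)\Lambda'+\Big(\frac32+o(1)\Big)LL'=\pi^2+o(L^{-1})+O(|g'|L).
$$
Integrating from a fixed large time, we get
$$
\frac{\Lambda^3}3-\Big(\frac p2-\frac34+o(1)\Big)\Lambda^2=\pi^2t+\int^t\big[o(L^{-1})+O(|g'|L)\big].
$$
By \eqref{gprime} the last integral is $o(t)$, so $L^3\sim3\pi^2t$. With this information the integral is $o(t^{2/3})$. Therefore $(\Lambda-\frac p2+\frac34)^3=3\pi^2t+o(t^{2/3})$, and the lemma follows.
\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{thm:vv}:}
Here $L=h-g$. If $J_2<\infty$, Lemma \ref{lem:final} gives
\begin{equation}\label{quarter}
L=(3\pi^2t)^{1/3}-\tfrac14+o(1).
\end{equation}
Since $aA=\mu^{-1}h'e^{-h}$, Lemma \ref{lem:mode} and \eqref{NV} give $h'\sim\pi^2/L^2$. Returning to the original variables, we obtain both expansions.

Now suppose that $\liminf_{s\to0}k(s)|\ln s|^3>0$ and that \eqref{quarter} holds. From $M'\le-\mu^{-1}h'e^{-h}$ and $h\to\infty$ we get $M\ge e^{-h}/\mu$. Thus
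$$
E:=\int v^2dx\ge M^2/L\ge C^{-1}L^{-1}e^{-2L}.
$$
For large $t$, the set $\{v\ge e^{-2L}\}$ therefore carries at least half of $E$. On this set $e^{g_\infty-2L}\le u=o(1)$, so $k(u)\ge2\kappa L^{-3}$ for some $\kappa>0$. By Poincar\'e's inequality,
$$
E'=-2\int\big(v_x^2+k(u)v^2\big)dx\le-2(\pi^2L^{-2}+\kappa L^{-3})E.
$$
Hence $\int^t(\pi^2L^{-2}+\kappa L^{-3})\le L+\frac12\ln L+C$. But by \eqref{quarter} the left side equals $L+(\frac12+\kappa\pi^{-2}+o(1))\ln L$, a contradiction. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm:back}:}
If $J_2<\infty$, Lemma \ref{lem:final} gives
$$
\theta(t)=(3\pi^2t)^{1/3}+g_\infty+\tfrac34-B+o(1),
$$
which is the assertion in the normalized variables.

Let $J_2=\infty$. Take a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. For $j\ge1$ put $f_j(s):=s-\chi(js)k(s)s$. These functions satisfy \eqref{f}, are linear near $0$, and decrease uniformly to $f$. Let $u_j$ solve \eqref{p} with nonlinearity $f_j$ and the same initial data, and mark the associated objects with the index $j$.

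By comparison $u\le u_j\le u_1$. Hence $u_j$ does not tend to $0$ uniformly, and by Theorem A it spreads virtually. Moreover $\theta\ge\theta_j-o(1)$ and $g_{j,\infty}\ge g_{1,\infty}>-\infty$. The case already proved gives
$$
\liminf_{t\to\infty}\big[\theta(t)-(3\pi^2t)^{1/3}\big]\ge g_{1,\infty}+\tfrac34-B_j.
$$
It remains to show that $B_j\to-\infty$. Since $0<Q_j'<Q_j<1$, compactness and the uniqueness in \eqref{Q} give $Q_j\to Q$ locally uniformly. So the densities of the limit measures $\nu^{(j)}$ converge pointwise to that of $\nu$, and they are at most $e^{-z}$. By \eqref{iff} and Fatou's lemma,
$$
\int(z+R')\,d\nu^{(j)}\to-\infty\quad\text{for every }R'>0.
$$
Thus $B_j<-R'$ for large $j$, and the proof is complete. \qed

\end{document}
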